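\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\title[The complex of variational derivatives]{The Complex of Variational
  Derivatives and its Stokes' Formula from a Single Identity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\db}{\bar d}
\newcommand{\lra}{\longrightarrow}
\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\vder}[2]{\frac{\delta #1}{\delta #2}}

\begin{document}
\maketitle

{\bf 1. The main identity.}
Fix a smooth supermanifold $M^{n|m}$ with local coordinates $x^A$.
An $r|s$-path in $M$ depends on $r$ even and $s$ odd parameters $t^F$.
A Lagrangian is a smooth function of a jet of such a path, of any finite
order, and $\Phi^{r|s}$ is the space of all Lagrangians.
Differentiation along the path gives the total derivatives $D_F$.
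They are supercommuting derivations of $\Phi^{r|s}$, defined without
reference to coordinates on $M$. For an ordered multi-index
$\s=F_1\dots F_l$ in which no odd index is repeated, put
$$
  D_\s=D_{F_1}\cdots D_{F_l},\qquad |\s|=l,\qquad
  \tilde\s=\tilde F_1+\dots+\tilde F_l,
$$
where the tilde means parity. The functions $x^A_\s=D_\s x^A$ are
independent coordinates on jets. Partial derivatives act from the left.

Now add an even parameter $t^{r+1}$, so that
$\Phi^{r|s}\subset\Phi^{r+1|s}$. \emph{A dot denotes the total derivative
in the new parameter, while $F$ and all multi-indices refer to the old
parameters only.} Voronov~\cite{vor} defined
$\db\colon\Phi^{r|s}\to\Phi^{r+1|s}$ by
\begin{equation}\label{dif}
  \db L=\dot x^A\vder{L}{x^A},\qquad
  \vder{L}{x^A}=\sum_\s(-1)^{|\s|+\tilde A\tilde\s}\,D_\s\der{L}{x^A_\s},
\end{equation}
and proved the theorem below. We derive it from the chain rule and the
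Leibniz rule alone.

\begin{theorem}\label{chain}
The operator $\db$ is the same in all coordinate systems on $M$, and
$\db\db=0$. Thus for every $s$ there is a cochain complex
$$
  \dots\lra\Phi^{r|s}\stackrel{\db}{\lra}\Phi^{r+1|s}
  \stackrel{\db}{\lra}\Phi^{r+2|s}\lra\dots
$$
\end{theorem}

\begin{proof}
Call a Lagrangian \emph{elementary} if it has the form $\dot x^Af_A$ with
$f_A\in\Phi^{r|s}$.

\begin{lemma}
In a chart, every $L\in\Phi^{r|s}$ admits exactly one finite expansion
\begin{equation}\label{main}
  \dot L=\w^\varnothing+\sum_{|\s|>0}D_\s\w^\s
\end{equation}
with all $\w^\s$ elementary. Its free term $\w^\varnothing$ is $\db L$.
\end{lemma}

\begin{proof}
Suppose $\sum_{|\s|\leqslant l}D_\s(\dot x^Af^\s_A)=0$. The left side is
linear in the variables $\dot x^A_\tau$, which do not occur in
$\Phi^{r|s}$, and for $|\s|=l$ the coefficient of $\dot x^A_\s$ is
$f^\s_A$. So these $f^\s_A$ vanish, and induction on $l$ gives uniqueness.

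By the chain rule, $\dot L$ is the sum over $A$ and $\s=F_1\dots F_l$ of
the products $(D_\s\dot x^A)f$ with $f=\partial L/\partial x^A_\s$. Take
the derivatives off $\dot x^A$ one at a time, using
$$
  (D_Fa)\,b=D_F(ab)-(-1)^{\tilde F\tilde a}\,a\,D_Fb .
$$
Each derivative goes either outside the product or onto $f$. Hence all the
resulting terms have the form $\pm D_\tau(\dot x^AD_\rho f)$, which gives
existence. The only term with no derivative outside is
$$
  (-1)^{l+\tilde A\tilde\s+\sum_{i<j}\tilde F_i\tilde F_j}\,
  \dot x^AD_{F_l}\cdots D_{F_1}f
  =(-1)^{l+\tilde A\tilde\s}\,\dot x^AD_\s f,
$$
and these terms add up to~\eqref{dif}.
\end{proof}

It remains to use~\eqref{main} three times.

\emph{Change coordinates.} Since
$\dot x^{A'}=\dot x^A\,\partial x^{A'}/\partial x^A$, being elementary does
not depend on the chart. By uniqueness, neither does any $\w^\s$. In
particular, $\db L$ does not.

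\emph{Apply $D_F$.} Total derivatives supercommute, so each $D_FD_\s$ is
zero or $\pm D_\tau$ with $|\tau|>0$, and we get an expansion of
$D_F\dot L=(D_FL)^{\textstyle\cdot}$ with no free term. By the Lemma,
\begin{equation}\label{kill}
  \db(D_FL)=0 .
\end{equation}

\emph{Apply $\db$.} Equation~\eqref{kill} holds in every dimension. In
dimension $r+1|s$ it says that $\db$ vanishes on the images of all the
$D_F$ and also of the dot. Therefore
$\db\colon\Phi^{r+1|s}\to\Phi^{r+2|s}$ turns~\eqref{main} into
$0=\db\db L+0$.
\end{proof}

{\bf 2. Stokes' Formula.}
The second theorem of~\cite{vor} is the integral of~\eqref{main}.
For a path $\G$ defined on $I^{r|s}=[0,1]^r\times\mathbb R^{0|s}$, let
$S[\G]$ be the Berezin integral of $L$ along $\G$. Take a smooth family of
paths $\G_u$, $u\in[0,1]$, which does not depend on $u$ near the boundary
of the cube. With $t^{r+1}=u$ it becomes an $r+1|s$-path $\G^*$. We fix
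the overall sign by integrating over $u$ last.

\begin{theorem}
Every $L\in\Phi^{r|s}$ satisfies
$$
  S[\G_1]-S[\G_0]=\int_{\G^*}\db L .
$$
\end{theorem}

\begin{proof}
The $\w^\s$ do not depend on the chart, so~\eqref{main} holds along the
whole of $\G^*$. They are linear in the $\dot x^A$, so they vanish near the
boundary of $I^{r|s}$. An even or odd derivative of such a function has
zero integral over $I^{r|s}$. Hence $dS[\G_u]/du$ equals the integral of
$\db L$ over $I^{r|s}\times\{u\}$. Now integrate over $u$.
\end{proof}

{\bf 3. Application to forms on supermanifolds.}
The differential~\eqref{dif} originates in the theory of $r|s$-forms of
Voronov and Zorich, see~\cite{git}. These forms are Lagrangians of first
order, for which~\eqref{main} reads
$$
  \dot L=\db L+D_F\Bigl(\dot x^A\der{L}{x^A_F}\Bigr).
$$
In general they are defined only on an open part of the jet space. The
proof in Section~1 is local on that space, so it covers them without
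change. It also shows that $\db$ commutes with the pull-back by any smooth
map $N\to M$, wherever the pull-back is defined. Indeed, a pull-back
commutes with total derivatives and preserves elementary Lagrangians, and
so it preserves the expansion~\eqref{main}.

\medskip
{\bf 4. Relation to the classical calculus of variations.}
The plan of showing that $\db L$ is a divergence and that $\db$ kills
divergences is Voronov's. Together with coordinate independence, it calls
for three facts:
\begin{itemize}
\item[(a)] the formula for integration by parts;
\item[(b)] the vanishing of the variational derivatives of a divergence;
\item[(c)] the covector law for variational derivatives.
\end{itemize}
In~\cite{vor}, fact~(c) is quoted. Fact~(b) is obtained for $\db L$ from
weighted actions, an argument about supports, and a fundamental lemma
proved with delta-like variations and the nondegeneracy of the Berezin
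integral. One can shorten that text by quoting~(b) as well
(see~\cite[Theorem~4.7]{olver} for the even case), but the work then moves
into the reference. The usual algebraic proofs of~(b) use either the
calculus of adjoint operators~\cite{kv}, or a commutation relation for
total derivatives followed by a cancellation in an alternating sum
(cf.~\cite{saunders}). Khudaverdian and Voronov~\cite{khv} relate the
complex to the variational bicomplex, which they extend to supermanifolds
by means of a new class of forms.

In Section~1 the only computation is~(a), which all these approaches need
too. We keep its remainder, and one comparison of leading coefficients
then replaces the proofs of both~(b) and~(c). Fact~(b) is~\eqref{kill}.
Fact~(c) follows on equating the coefficients of $\dot x^A$ in $\db L$
written in two charts. Theorem~\ref{chain} thus needs no integrals, test
functions or adjoints. Signs matter only once, to recognize the
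definition~\eqref{dif}.

The idea behind the Lemma is not mine. For ordinary manifolds and an
arbitrary variation $Q^A$, the expansion
$$
  \delta_QL=\sum_\s D_\s\bigl(Q^AE^\s_A(L)\bigr)
$$
is the classical definition of the higher Euler operators $E^\s_A$,
see~\cite{ald} and~\cite[\S5.4]{olver}. Anderson~\cite[Chapter~2]{and} uses
uniqueness of such decompositions to define the Euler operator globally.
It is also known that these operators absorb total derivatives,
see~\cite[Appendix~A.2]{bb}. These are the closest precedents, although no
result from them is assumed above.

The step taken in this note is to use the new velocity $\dot x^A$ as the
only variation. The operator $\delta_Q$ then need not be constructed or
shown to commute with the $D_F$, because it is one more total derivative.
There is no need to let $Q$ vary, because the $\dot x^A_\s$ are already
independent variables. Finally, the expansion becomes an equation inside
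the complex, so that $\db$ can be applied to it.

\end{document}
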